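\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{cor}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{exam}[lemma]{Example}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\cU}{{\mathcal{U}}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\bM}{\overline{M}}

\begin{document}
\title{A uniform Poisson bracket inequality for covers with displaceable stars.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Polterovich conjectured that the Poisson bracket invariant of a cover by displaceable sets has a lower bound that does not depend on the cover. In dimension greater than two, the known bounds decay with the multiplicity of the cover. We prove a uniform bound, in all dimensions, for covers whose stars are displaceable. It holds on every positively monotone manifold whose quantum homology has a field summand, for instance on $\C P^n$. We deduce it from a non-displaceable fiber theorem for almost commuting maps, with a constant that is independent of the dimension of the target.
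\end{abstract}

\tableofcontents

\section{Introduction and results.}

Entov and Polterovich \cite{EP06} discovered that a partition of unity on a closed symplectic manifold cannot be Poisson commutative if its functions have displaceable supports. In order to measure this effect, Polterovich \cite{P12,P14} attached to a smooth partition of unity $f=(f_1,\dots,f_N)$ the number
\begin{equation}\label{eq:pb}
pb(f):=\max_{a,b\in[-1,1]^N}\Big\|\Big\{\sum_i a_if_i,\sum_j b_jf_j\Big\}\Big\|,
\end{equation}
where $\|\cdot\|$ is the uniform norm. The {\it Poisson bracket invariant} $pb(\cU)$ of a finite open cover $\cU=\{U_i\}_{i=1}^N$ is the infimum of $pb(f)$ over the partitions of unity with $supp(f_i)\subset U_i$. It bounds from below the noise of a quantum measurement that registers a particle in one of the sets.

The first lower bounds for Poisson brackets of partitions of unity, due to Entov, Polterovich and Zapolsky \cite{EPZ}, tend to zero as $N$ grows. Polterovich's {\it Poisson bracket conjecture} \cite{P12,P14} predicts a bound with no such decay. Its weak form says that $pb(\cU)\geq c_M>0$ for all covers of $M$ by displaceable sets. Its strong form says that $pb(\cU)\geq c_M/e(\cU)$, where $e(\cU)$ is the largest displacement energy of a set in $\cU$. Both forms are known on surfaces \cite{BLT,Pay}.

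In higher dimensions, progress has come from splitting the cover into a few families of disjoint sets, and estimating spectral invariants of sums of disjointly supported Hamiltonians \cite{P14,Sey,Ish,HLS}. Tanny \cite{T} singled out the {\it max inequality}
\begin{equation}\label{eq:max}
c(H_1+\cdots+H_k)\leq\max\{c(H_1),\dots,c(H_k)\}
\end{equation}
for such sums and proved it for several classes of domains. This gave bounds for $pb$ that decay quadratically with the degree of the cover; see also \cite{BT}. A recent result in this direction needs no assumption on the shape of the sets:

\begin{thm*}[Alizadeh--Deshmukh, \cite{AD}]
Let $\cU$ be a cover of a closed symplectic manifold by displaceable open sets. If every point of some heavy set belongs to at most $m+1$ sets of $\cU$, then
$$pb(\cU)\geq\frac{1}{2m^2(m+1)^2\,e(\cU)}.$$
\end{thm*}

All of these higher-dimensional estimates degenerate when many sets overlap. The purpose of this paper is to prove an estimate in which neither the number of sets nor the number of overlaps appears. Inequality (\ref{eq:max}) is again a key ingredient, but we apply it on a large Cartesian power of the manifold.

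\subsection{Covers with displaceable stars.}
Unless stated otherwise, $(M,\omega)$ is a closed connected symplectic manifold of dimension $2n$ which satisfies the following two assumptions.
\begin{itemize}
\item $M$ is positively monotone: $\omega=\kappa\cdot c_1$ on $\pi_2(M)$, with $\kappa>0$.
\item The quantum homology of $M$, over the Novikov field with complex coefficients, has a field as a direct summand.
\end{itemize}
Complex projective spaces, quadrics, Grassmannians and monotone toric manifolds are examples \cite{EP03,EP08,Gal}, and so are their monotone products. We fix the unit $\theta$ of a field summand. The word {\it superheavy} will always refer to $\theta$; see Section~\ref{subsec:field} for the definition. Superheavy sets are non-displaceable.

\begin{defin}
The {\it star} of a point $x\in M$ with respect to a cover $\cU=\{U_i\}$ is
$$\St(x):=\bigcup_{i\,:\,x\in U_i}U_i.$$
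\end{defin}

Stars also appear in Payette's treatment of surfaces \cite{Pay}. Our first result is the weak Poisson bracket conjecture, with displaceability required of the stars.

\begin{thm}\label{thm:stars}
Let $\cU$ be a finite open cover of $M$ such that $\St(x)$ is displaceable for every $x\in M$. Then,
$$pb(\cU)\geq\frac{1}{2500\,n\kappa}.$$
The same bound holds if we assume only that no star contains a superheavy set.
\end{thm}

Nothing is assumed about the multiplicity of the cover, the shape of the sets, or the energy needed to displace the stars. On $\C P^n$ with lines of area $1$ we have $n\kappa=n/(n+1)$, so $pb(\cU)\geq 1/2500$ in every dimension. The second assertion applies to many non-displaceable stars, for example to stars contained in the domains whose complements were shown to be superheavy in \cite{Ish,T}.

\begin{cor}
Let $d$ be any metric on $M$, not necessarily Riemannian, whose closed balls of radius $\rho$ are displaceable. Then, every finite open cover by sets of $d$-diameter at most $\rho$ satisfies $pb(\cU)\geq 1/(2500\,n\kappa)$.
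\end{cor}

\begin{rem}
Theorem~\ref{thm:stars} is not the conjecture as originally stated. Its hypothesis concerns stars, and its bound does not improve when the displacement energies are small. In Section~\ref{sec:examples} we show that the second assertion becomes false if stars are replaced by the sets of the cover. We also deduce from a theorem of Dickstein \cite{D} that some assumption on $M$ is necessary: on certain four-tori there is no uniform bound, even for covers with displaceable stars.
\end{rem}

\subsection{Arbitrary covers.}
Theorem~\ref{thm:stars} comes from a description of all partitions of unity with small Poisson brackets. Every such partition is almost constant on a superheavy set.

\begin{thm}\label{thm:covers}
Let $f$ be a partition of unity subordinate to a finite open cover $\{U_i\}$ of $M$, and set $r:=50\sqrt{n\kappa\cdot pb(f)}$. There exists a superheavy set $X\subset M$ such that
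$$\sum_i|f_i(x)-f_i(x')|\leq 2r\qquad\text{for all }x,x'\in X.$$
Moreover, for every Borel probability measure $m$ on $X$ there is an index $i$ with $m(U_i\cap X)\geq 1-r$.
\end{thm}

In other words, $pb(\cU)$ can be small only if some set of the cover contains a superheavy set up to small holes.

\subsection{Superheavy thick fibers.}
The non-displaceable fiber theorem of Entov and Polterovich \cite{EP06} applies to maps $M\rightarrow\R^N$ with commuting components, and is indifferent to the size of $N$. Our main result is a version for non-commuting components that keeps this feature.

\begin{defin}
Let $V=(\R^N,|\cdot|_V)$ be a normed space and let $F:M\rightarrow V$ be a smooth map.
\begin{itemize}
\item We set $pb(F):=\max\|\{\xi\circ F,\eta\circ F\}\|$, where $\xi$ and $\eta$ range over the unit ball of $V^*$.
\item Following \cite{D}, a {\it thick fiber of radius $r$} is a set of the form $\{x\in M:|F(x)-p|_V\leq r\}$ with $p\in V$.
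\item We say that $V$ is of {\it $L^1$-type} if there is a finite measure $m$ on the unit sphere of $V^*$ such that $|v|_V=\int|\xi(v)|\,dm(\xi)$ for all $v\in V$.
\end{itemize}
\end{defin}

The $\ell^1$ norm and the Euclidean norm are of $L^1$-type. For a partition of unity, regarded as a map to $\R^N$ with the $\ell^1$ norm, this definition of $pb$ agrees with (\ref{eq:pb}).

\begin{thm}\label{thm:fiber}
Let $V$ be a finite-dimensional normed space of $L^1$-type. Every smooth map $F:M\rightarrow V$ has a superheavy thick fiber of radius
$$50\sqrt{n\kappa\cdot pb(F)}.$$
\end{thm}

The radius is optimal up to the numerical factor, see Example~\ref{exa:sharp}. The closest earlier result is due to Dickstein \cite{D}. For the Euclidean norm, and on a larger class of manifolds, it provides a non-displaceable thick fiber of radius $O(N^{3/2}\sqrt{\delta_0})$, where $\delta_0:=\max_{i,j}\|\{F_i,F_j\}\|$. For comparison, in that case $\delta_0\leq pb(F)\leq N\delta_0$. What matters for Theorems~\ref{thm:stars} and \ref{thm:covers} is that the constant in Theorem~\ref{thm:fiber} does not depend on $N$ at all.

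Let us outline the proof. Write $\bM:=(M,-\omega)$, and consider points $(x_1,\dots,x_P,y_1,\dots,y_P)$ of $M^P\times\bM^P$, where $P$ is much larger than $N$. The components of the center of mass
$$\mu(y):=\frac1P\sum_{k=1}^PF(y_k)$$
have Poisson brackets of order $1/P$, so $\mu$ behaves like an external parameter. Suppose that no thick fiber of radius $r$ is superheavy. Using the max inequality, we bound the spectral invariant of a Hamiltonian which is large when the points $F(x_j)$ cluster around $\mu(y)$. The dimension $N$ enters this bound only through a term that is negligible as $P\rightarrow\infty$. To handle the remaining configurations, we join the $x$'s to the $y$'s by an expander graph. If the points do not cluster, then the edges of the graph are long on average. The graph is a union of seven matchings, and each matching defines a superheavy Lagrangian diagonal in $M^P\times\bM^P$. Thus only eight Hamiltonians have to be combined at the end, however large $N$ is. This last step is the argument of \cite{EPZ,P14}.

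\subsection*{Organization of the paper.}
Section~\ref{sec:prelim} collects the facts from Floer theory that we use. In Section~\ref{sec:center} we recall the max inequality for non-negative Hamiltonians and apply it to bumps with a moving center. Section~\ref{sec:expander} treats the diagonal and the expander. Theorems~\ref{thm:stars}, \ref{thm:covers} and \ref{thm:fiber} are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:examples} discusses their sharpness.

\section{Preliminaries.}\label{sec:prelim}
In this section $W$ denotes a finite product of copies of $M$ and $\bM$. Every such product is monotone with constant $\kappa$, so only monotone Floer theory is needed. General references are \cite{MS,PR,EP09}.

\subsection{Quantum homology and Floer homology.}\label{subsec:QH}
Let $\Lambda$ be the field of formal sums $\sum_i z_iT^{s_i}$ with $z_i\in\C$, $s_i\in\R$ and $s_i\rightarrow+\infty$. Set $QH(W):=H_*(W;\C)\otimes\Lambda$. For a non-zero element $a=\sum_i a_iT^{s_i}$ of $\Lambda$ or of $QH(W)$, written with distinct exponents, put
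$$\nu(a):=\max\{-s_i:a_i\neq0\}.$$

We use the following sign convention. For $A\in\pi_2(W)$ let $\epsilon(A):=(-1)^k$, where $k$ is the sum of the Chern numbers of the projections of $A$ to the factors $\bM$. A sphere in the class $A$ is counted with the weight $\epsilon(A)T^{\omega(A)}$, both in the quantum product $*$ and when the capping of a periodic orbit is changed. This is only a choice of coefficients, and it does not affect the proofs of the properties listed below. It is the choice that makes the diagonal in $M\times\bM$ relatively spin, compare \cite{FOOO}. The sign is trivial for $W=M$.

The product $*$ is graded commutative with unit $[W]$. The $\Lambda$-bilinear intersection pairing is non-degenerate and satisfies $\langle a,b\rangle=\langle a*b,[W]\rangle$. The K\"unneth isomorphism $QH(W_1\times W_2)\cong QH(W_1)\otimes QH(W_2)$ respects products, and $\nu(a_1\otimes a_2)=\nu(a_1)+\nu(a_2)$.

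Conjugating the domain turns a $J$-holomorphic sphere in $M$ of class $A$ into a $(-J)$-holomorphic sphere in $\bM$ of the same area. This changes the orientation of the moduli space by $(-1)^{n+c_1(A)}$, while the orientations of $M$ and $\bM$ differ by $(-1)^n$. With our weights, the identity map of cohomology therefore induces a ring isomorphism
$$QH(M)\rightarrow QH(\bM),\qquad a\mapsto\bar a,$$
which preserves $\nu$ and, up to sign, the pairing.

For a non-degenerate Hamiltonian $H:W\times S^1\rightarrow\R$, the Floer complex over $\Lambda$ is filtered by the action $\int_0^1H(\gamma(t),t)\,dt-\int_u\omega$ of capped orbits $(\gamma,u)$, where multiplication by $T^s$ lowers the action by $s$. We write $HF^\lambda(H)$ for the homology of the subcomplex of chains of action at most $\lambda$. The homology of the whole complex is identified with $QH(W)$.

\subsection{Spectral invariants.}
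For $0\neq a\in QH(W)$, the spectral invariant $c(H;a)$ of Schwarz and Oh \cite{Sch,Oh} is the infimum of the numbers $\lambda$ for which $a$ lies in the image of $HF^\lambda(H)$. It extends by continuity to all Hamiltonians and has the following properties.
\begin{itemize}
\item (normalization) If $H$ is the constant $s$, then $c(H;a)=s+\nu(a)$. For every $H$ and $0\neq\lambda\in\Lambda$, $c(H;\lambda a)=c(H;a)+\nu(\lambda)$.
\item (stability) $c(H;a)-c(G;a)\leq\int_0^1\max_W(H_t-G_t)\,dt$. In particular, $c(H;a)$ is monotone in $H$.
\item (subadditivity) If $a*b\neq0$, then $c(H\#G;a*b)\leq c(H;a)+c(G;b)$, where $H\#G:=H+G\circ(\varphi_H^t)^{-1}$.
\item (product formula, \cite{EP09}) For the Hamiltonian $H_1(w_1,t)+H_2(w_2,t)$ on $W_1\times W_2$,
$$c(H_1+H_2;a_1\otimes a_2)=c(H_1;a_1)+c(H_2;a_2).$$
We use only the inequality ``$\leq$'', which is obtained by tensoring cycles.
\item (duality, \cite{EP03,U10}) For an autonomous Hamiltonian $H$ on $M$,
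$$c(H;a)=-\inf\{c(-H;b):\text{the coefficient of $T^0$ in $\langle a,b\rangle$ is non-zero}\}.$$
\end{itemize}

The next lemma is the standard way in which Poisson brackets enter, see \cite{EPZ,P14}.

\begin{lemma}\label{lem:sum}
Let $K_1,\dots,K_m$ be autonomous Hamiltonians on $W$, and suppose that $a=a_1*\cdots*a_m\neq0$. Then,
$$c\Big(\sum_iK_i;a\Big)\leq\sum_ic(K_i;a_i)+\frac12\sum_{i<j}\|\{K_i,K_j\}\|.$$
\end{lemma}
\begin{proof}
At time $t$, the Hamiltonians $K_1\#K_2$ and $K_1+K_2$ differ by at most $t\|\{K_1,K_2\}\|$. The case $m=2$ follows from stability and subadditivity. The general case follows by induction, using bilinearity of the bracket.
\end{proof}

\subsection{Field summands and superheavy sets.}\label{subsec:field}
Since $\Lambda$ is algebraically closed, our assumption on $M$ means that there is an idempotent $\theta\neq0$ of even degree with $\theta*QH(M)=\Lambda\theta$.\footnote{It is enough to know this for the even part of $QH(M)$. Indeed, if $a,b\in\theta*QH(M)$ are odd, then $a*b$ is a multiple of $\theta$ whose square vanishes. Hence $\langle a,b\rangle=0$ for all such $b$, which forces $a=0$.} The following lemma is the argument of Entov and Polterovich \cite{EP03,EP08}, with the constants made explicit.

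\begin{lemma}\label{lem:theta}
We have $\nu(\theta)=n\kappa$, and $\langle\theta,\theta\rangle=\langle\theta,[M]\rangle=zT^{-n\kappa}$ for some $z\in\C\setminus\{0\}$. Moreover, every autonomous Hamiltonian $H$ on $M$ satisfies
$$c(H;\theta)+c(-H;\theta)\leq2n\kappa.$$
\end{lemma}
\begin{proof}
By monotonicity, the complex span $R$ of the elements $T^{-k\kappa}b$, with $b\in H_{2n-2k}(M;\C)$, is closed under $*$. The even part of $QH(M)$ is $R\otimes_\C\Lambda$. The algebra $R$ is a finite product of local algebras with residue field $\C$, and these remain local over $\Lambda$. Therefore $\theta\in R$, that is,
$$\theta=\sum_{k=0}^nT^{-k\kappa}b_k,\qquad b_k\in H_{2n-2k}(M;\C).$$
For $b\in QH(M)$ write $\theta*b=\lambda_b\theta$. Then $\langle\theta,b\rangle=\lambda_b\langle\theta,[M]\rangle$, so non-degeneracy of the pairing gives $\langle\theta,[M]\rangle\neq0$. This means that $b_n\neq0$, and the first assertion follows.

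If the coefficient of $T^0$ in $\langle\theta,b\rangle=\lambda_bzT^{-n\kappa}$ is non-zero, then $\nu(\lambda_b)\geq-n\kappa$. By subadditivity and normalization,
$$c(-H;b)+n\kappa\geq c(-H;\lambda_b\theta)\geq c(-H;\theta)-n\kappa.$$
The second assertion now follows from duality.
\end{proof}

For $H\in C^\infty(M)$ set $\zeta(H):=\lim_{k\rightarrow\infty}c(kH;\theta)/k$. This functional is monotone and positively homogeneous, and $\zeta(H+s)=\zeta(H)+s$ for $s\in\R$. It is subadditive on commuting pairs and satisfies $\zeta(H)\leq c(H;\theta)$. Together with Lemma~\ref{lem:theta}, this implies that $\zeta(-H)=-\zeta(H)$. Hence $\zeta$ is additive on commuting pairs, and
\begin{equation}\label{eq:c_zeta}
c(H;\theta)\leq2n\kappa-c(-H;\theta)\leq2n\kappa+\zeta(H).
\end{equation}
A non-empty compact set $X\subset M$ is {\it superheavy} if $\zeta(H)\leq\max_XH$ for all $H\in C^\infty(M)$. Hamiltonian diffeomorphisms preserve this property, and any two superheavy sets intersect \cite{EP09}. In particular, a superheavy set is not displaceable.

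\subsection{Poisson brackets on products.}
All brackets on products will be estimated by the following observation.

\begin{lemma}\label{lem:brackets}
Let $F:M\rightarrow V$ be smooth and suppose that $W$ has $m$ factors. Let $\Phi,\Phi':V^m\rightarrow\R$ be smooth functions that are, respectively, $L_i$-Lipschitz and $L_i'$-Lipschitz in the $i$-th argument. Define $K(w):=\Phi(F(w_1),\dots,F(w_m))$, and define $K'$ from $\Phi'$ in the same way. Then,
$$\|\{K,K'\}\|\leq pb(F)\cdot\sum_{i=1}^mL_iL_i'.$$
\end{lemma}
\begin{proof}
Fix $w\in W$, and let $\xi_i,\xi_i'\in V^*$ be the partial differentials of $\Phi,\Phi'$ at the corresponding point of $V^m$. Their norms are at most $L_i$ and $L_i'$. By the chain rule, $\{K,K'\}(w)=\sum_i\pm\{\xi_i\circ F,\xi_i'\circ F\}(w_i)$, with a minus sign for each factor $\bM$.
\end{proof}

\section{Bumps with a moving center.}\label{sec:center}

\subsection{The max inequality for non-negative Hamiltonians.}
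We need (\ref{eq:max}) for arbitrary supports and homology classes, but only for non-negative Hamiltonians. In this case it is a consequence of the following result.

\begin{thm*}[Varolgunes, {\cite[Proposition 4.1.1]{V}}]
Let $f,g:W\times S^1\rightarrow\R$ be non-degenerate Hamiltonians such that $\{f<g\}$ and $\{f>g\}$ have disjoint closures. Assume that no 1-periodic orbit of $f$, $g$, $\min(f,g)$ or $\max(f,g)$ has a graph that meets both of these sets. Then, for every $\lambda\in\R$, the sequence
$$HF^\lambda(\max(f,g))\longrightarrow HF^\lambda(f)\oplus HF^\lambda(g)\longrightarrow HF^\lambda(\min(f,g))$$
is exact. Here the first arrow is the pair of monotone continuation maps, and the second is the difference of the monotone continuation maps.
\end{thm*}

In \cite{V} this is stated, in cohomological conventions, as the acyclicity of a square of Floer complexes over the Novikov ring. The proof reduces to a count of solutions of zero energy, so it is not affected by the signs $\epsilon(A)$.

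The next proposition should not be regarded as new. The same deduction is made on $\C P^n$ in \cite[Lemma 3.4]{Ar}, and related inequalities appear in \cite{MSV,AD}. We include a proof in the generality that we need.

\begin{prop}\label{pro:max}
Let $H_1,\dots,H_k$ be non-negative autonomous Hamiltonians on $W$ with pairwise disjoint supports. For every $0\neq a\in QH(W)$,
$$c(H_1+\cdots+H_k;a)\leq\max_ic(H_i;a).$$
\end{prop}
\begin{proof}
By induction we may assume that $k=2$. Given $\eta>0$, choose a time-dependent Hamiltonian $G$ with $\|G\|<\eta$ such that $G$, $f:=H_1+G$, $g:=H_2+G$ and $H_1+H_2+G$ are non-degenerate. We take $G$ so small in $C^1$ that its trajectories cannot cross the gap between the two supports in unit time. Since $\min(f,g)=G$ and $\max(f,g)=H_1+H_2+G$, the theorem above applies.

Let $\lambda>\max_ic(H_i;a)+\eta$. Then $a$ is represented by classes $u_1\in HF^\lambda(f)$ and $u_2\in HF^\lambda(g)$. The difference of their images in $HF^\lambda(G)$ vanishes in $QH(W)$. The boundary depth of $G$ is at most its Hofer norm \cite{U11}, which is less than $2\eta$. Hence this difference vanishes already in $HF^{\lambda+2\eta}(G)$. By exactness, $(u_1,u_2)$ comes from a class in $HF^{\lambda+2\eta}(H_1+H_2+G)$, and this class represents $a$. By stability, $c(H_1+H_2;a)\leq\lambda+3\eta$. It remains to let $\lambda$ decrease and $\eta$ tend to zero.
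\end{proof}

One consequence is that $\zeta$ does not see sets that fail to be superheavy. This fact is due to Mak, Sun and Varolgunes \cite{MSV}.

\begin{cor}\label{cor:null}
Suppose that a compact set $X\subset M$ is not superheavy. Then, there is a smooth function $\beta\geq0$, equal to $1$ on $X$, such that $c(\tau\beta;\theta)\leq2n\kappa$ for all $\tau\geq0$.
\end{cor}
\begin{proof}
After a shift and a rescaling, we find $G\in C^\infty(M)$ with $G\leq0$ on $X$ and $\zeta(G)>3$. Choose a smooth function $\beta\geq0$ that equals $1$ on $\{G\leq0\}$ and is supported in $\{G\leq1\}$. Choose also a smooth function $\beta'\geq\max\{G-3,0\}$ that is supported in $\{G\geq2\}$. Then $\zeta(\beta)\geq0$ and $\zeta(\beta')\geq\zeta(G)-3>0$. The supports are disjoint, so additivity and Proposition~\ref{pro:max} give
$$\zeta(\beta)+\zeta(\beta')=\zeta(\beta+\beta')\leq\max\{\zeta(\beta),\zeta(\beta')\}.$$
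Thus $\zeta(\beta)=0$, and we conclude by (\ref{eq:c_zeta}).
\end{proof}

\subsection{An estimate that does not depend on the target.}
Fix a normed space $V=(\R^N,|\cdot|_V)$ and a smooth map $F:M\rightarrow V$, and abbreviate $\delta:=pb(F)$. From now on,
$$W:=M^P\times\bM^P,\qquad\mu(y):=\frac1P\sum_{k=1}^PF(y_k),$$
where $(x,y)=(x_1,\dots,x_P,y_1,\dots,y_P)$ denotes a point of $W$. For $1\leq j\leq P$, let $\theta_j\in QH(W)$ be the tensor product that has $\theta$ in the $j$-th factor $M$ and the unit in all other factors. Set
$$\Theta:=\theta_1*\cdots*\theta_P=\theta^{\otimes P}\otimes[\bM]^{\otimes P}.$$

\begin{prop}\label{pro:center}
Let $r>0$ and assume that no thick fiber of $F$ of radius $r$ is superheavy. Let $h:V\rightarrow[0,\infty)$ be a smooth 1-Lipschitz function with compact support in $\{|v|_V<r\}$, and set
$$B_j(x,y):=h\big(F(x_j)-\mu(y)\big).$$
Then, for every $\tau>0$,
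$$\limsup_{P\rightarrow\infty}\ \frac1P\,c\Big(\tau\sum_{j=1}^PB_j;\Theta\Big)\leq2n\kappa+\frac{\tau^2\delta}{4}.$$
\end{prop}

To prove this, we cut each $B_j$ into disjointly supported pieces on which $\mu$ is almost constant. Different indices $j$ are cut along different grids, so that few of the functions are damaged at any given point. Such families of shifted grids are classical in dimension theory, see \cite{Ost}.

\begin{proof}
Choose $\rho>0$ such that $h$ is supported in $\{|v|_V\leq r-\rho\}$, and choose $b>0$ such that a coordinate cube of side $b$ has diameter at most $\rho$ in $V$. Fix a positive integer $s$. We will let $s$ tend to infinity after $P$.\\

\noindent\underline{Step 1:} We construct the cutoff functions. Let $\phi:\R\rightarrow[0,1]$ be a smooth $b$-periodic function that vanishes near $b\Z$ and equals $1$ at distance at least $b/(3s)$ from $b\Z$. For $j\in\Z$ define
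$$\chi_j(v):=\prod_{i=1}^N\phi\Big(v_i-\frac{jb}{s}\Big).$$
These functions have the following properties.
\begin{itemize}
\item The function $\chi_j$ vanishes near the walls of a cubical grid of side $b$. Hence $\chi_j=\sum_Q\chi_{j,Q}$, where $Q$ runs over the cubes of this grid and $\chi_{j,Q}$ is a smooth function supported in the interior of $Q$.
\item If $I$ consists of at most $s$ consecutive integers, then
\begin{equation}\label{eq:walls}
\sum_{j\in I}\big(1-\chi_j(v)\big)\leq N\qquad\text{for all }v\in V.
\end{equation}
Indeed, for each coordinate $i$ there is at most one $j\in I$ with $\phi(v_i-jb/s)\neq1$.
\item The functions $\chi_j$ have a common Lipschitz constant, which does not depend on $P$.
\end{itemize}

\noindent\underline{Step 2:} Set $\widetilde B_j:=\chi_j(\mu)\cdot B_j$. We claim that
\begin{equation}\label{eq:single}
c(\tau\widetilde B_j;\theta_j)\leq2n\kappa.
\end{equation}
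For a cube $Q$ of the $j$-th grid, let $X_Q\subset M$ be the thick fiber of radius $r$ around the center of $Q$. It is not superheavy, so Corollary~\ref{cor:null} provides a function $\beta_Q$ for it. If $\chi_{j,Q}(\mu)B_j$ does not vanish at $(x,y)$, then $\mu(y)\in Q$ and $|F(x_j)-\mu(y)|_V\leq r-\rho$, and therefore $x_j\in X_Q$. It follows that
$$\chi_{j,Q}(\mu(y))\,B_j(x,y)\leq\|h\|\cdot\beta_Q(x_j)$$
everywhere on $W$. The right-hand side depends only on $x_j$. By stability and the product formula,
$$c\big(\tau\chi_{j,Q}(\mu)B_j;\theta_j\big)\leq c\big(\tau\|h\|\beta_Q;\theta\big)\leq2n\kappa.$$
Here the other factors contribute nothing, since they carry the zero Hamiltonian and the unit class. As $Q$ varies, the functions $\chi_{j,Q}(\mu)B_j$ are non-negative, have pairwise disjoint supports and sum to $\widetilde B_j$. Only finitely many of them are non-zero. Thus (\ref{eq:single}) follows from Proposition~\ref{pro:max}.\\

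\noindent\underline{Step 3:} We remove the cutoffs from a block of indices. Let $I\subset\{1,\dots,P\}$ consist of at most $s$ consecutive integers. Write $B_I:=\sum_{j\in I}B_j$, and let $\theta_I$ be the product of the classes $\theta_j$ for $j\in I$. By (\ref{eq:walls}),
$$B_I\leq\sum_{j\in I}\widetilde B_j+N\|h\|.$$
For $j\neq k$, the only variables shared by $\widetilde B_j$ and $\widetilde B_k$ are $y_1,\dots,y_P$. Both functions are $(L/P)$-Lipschitz in each $F(y_i)$, where $L$ depends on $h$ and on the cutoffs but not on $P$. By Lemma~\ref{lem:brackets}, $\|\{\widetilde B_j,\widetilde B_k\}\|\leq L^2\delta/P$. Stability, Lemma~\ref{lem:sum} and (\ref{eq:single}) now give
\begin{equation}\label{eq:block}
c(\tau B_I;\theta_I)\leq2n\kappa s+\tau N\|h\|+\frac{\tau^2s^2L^2\delta}{4P}.
\end{equation}

\noindent\underline{Step 4:} We add up the blocks. The uncut functions $B_j$ are $(1/P)$-Lipschitz in each $F(y_i)$, so $\|\{B_j,B_k\}\|\leq\delta/P$ for $j\neq k$. Note that the constant $L$ does not appear here. Split $\{1,\dots,P\}$ into $\lceil P/s\rceil$ blocks as in Step 3, and apply Lemma~\ref{lem:sum} to the Hamiltonians $\tau B_I$. Together with (\ref{eq:block}), this yields
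$$c\Big(\tau\sum_jB_j;\Theta\Big)\leq\Big\lceil\frac Ps\Big\rceil\Big(2n\kappa s+\tau N\|h\|+\frac{\tau^2s^2L^2\delta}{4P}\Big)+\frac{\tau^2}{2}\binom P2\frac\delta P.$$
Dividing by $P$, we obtain
$$\limsup_{P\rightarrow\infty}\ \frac1P\,c\Big(\tau\sum_jB_j;\Theta\Big)\leq2n\kappa+\frac{\tau N\|h\|}{s}+\frac{\tau^2\delta}4.$$
The left-hand side does not depend on $s$, so we may let $s\rightarrow\infty$.
\end{proof}

\section{Coupling the factors along an expander.}\label{sec:expander}
The Hamiltonian of Proposition~\ref{pro:center} is large when the points $F(x_j)$ lie close to $\mu(y)$. In this section we prepare the Hamiltonians that are large when they do not.

\subsection{The diagonal.}
Let $\Delta\subset M\times\bM$ be the diagonal. A disk with boundary on $\Delta$ doubles to a sphere $A$ in $M$, and has area $\omega(A)$ and Maslov index $2c_1(A)$. Thus $\Delta$ is an oriented monotone Lagrangian submanifold with minimal Maslov number at least $2$, and its homology class $[\Delta]$ is non-zero. It is relatively spin with background class $w_2(\bM)$, which is the class that defines our signs $\epsilon(A)$.

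We use the spectral estimate of Albers \cite{Alb}, in the form given in \cite[Section 8]{EP09}; see also \cite{BC}, and \cite{FOOO} for orientations. For the fundamental class of $\Delta$ it reads
\begin{equation}\label{eq:albers}
c(G;[\Delta])\leq\max_\Delta G\qquad\text{for all }G\in C^\infty(M\times\bM).
\end{equation}
The degree condition in these references holds for the fundamental class as soon as the minimal Maslov number is at least $2$. The estimate expresses the fact that $[\Delta]$ is represented by the count of Floer half-cylinders with boundary on $\Delta$, and that these have non-negative energy.

\begin{lemma}\label{lem:diagonal}
Every $G\in C^\infty(M\times\bM)$ satisfies
$$c(G;\theta\otimes\bar\theta)\leq\max_\Delta G+3n\kappa.$$
\end{lemma}
\begin{proof}
The ideal generated by $\theta\otimes\bar\theta$ is one-dimensional, so
$$[\Delta]*(\theta\otimes\bar\theta)=\lambda\cdot\theta\otimes\bar\theta$$
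for some $\lambda\in\Lambda$. Pair both sides with the unit and use Lemma~\ref{lem:theta}. On the left we get $\langle[\Delta],\theta\otimes\bar\theta\rangle=\pm\langle\theta,\theta\rangle=\pm zT^{-n\kappa}$, and on the right $\pm\lambda z^2T^{-2n\kappa}$. Hence $\lambda\neq0$ and $\nu(\lambda)=-n\kappa$. By normalization, subadditivity and (\ref{eq:albers}),
$$c(G;\theta\otimes\bar\theta)-n\kappa\leq c(G;[\Delta])+c(0;\theta\otimes\bar\theta)\leq\max_\Delta G+2n\kappa.$$
\end{proof}

The important point is that a single idempotent serves all the ways of matching the factors of $W=M^P\times\bM^P$. Set
$$E:=\theta^{\otimes P}\otimes\bar\theta^{\otimes P}\in QH(W).$$
Then $E*E=E$, $\Theta*E=E$ and $\nu(E)=2Pn\kappa$.

\begin{cor}\label{cor:matching}
For every $G\in C^\infty(M\times\bM)$ and every permutation $\sigma$ of $\{1,\dots,P\}$,
$$c\Big(\sum_{j=1}^PG(x_j,y_{\sigma(j)});E\Big)\leq P\Big(\max_\Delta G+3n\kappa\Big).$$
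\end{cor}
\begin{proof}
Grouping $x_j$ with $y_{\sigma(j)}$ identifies $W$ with $(M\times\bM)^P$. Since $\theta$ is even, this takes $E$ to $(\theta\otimes\bar\theta)^{\otimes P}$. Now apply the product formula and Lemma~\ref{lem:diagonal}.
\end{proof}

\subsection{A Poincar\'e inequality.}
The next lemma is the familiar inequality that prevents expanders from embedding into $L^1$, see \cite{LLR,HLW}. It is the only place where the type of the norm is used.

\begin{lemma}\label{lem:expander}
For infinitely many $P$ there are permutations $\sigma_1,\dots,\sigma_7$ of $\{1,\dots,P\}$ with the following property. If $V$ is of $L^1$-type, $v_1,\dots,v_P,w_1,\dots,w_P\in V$ and $\bar w:=\frac1P\sum_kw_k$, then
\begin{equation}\label{eq:poincare}
\sum_{j=1}^P|v_j-\bar w|_V\leq\sum_{l=1}^7\sum_{j=1}^P|v_j-w_{\sigma_l(j)}|_V.
\end{equation}
\end{lemma}
\begin{proof}
By \cite{MSS}, for infinitely many $P$ there is a 7-regular bipartite graph with $P$ vertices on each side, whose second largest eigenvalue $\lambda_2$ is at most $2\sqrt6<5$. By K\"onig's theorem its edges split into seven perfect matchings, and these define $\sigma_1,\dots,\sigma_7$. The Rayleigh quotient bound shows that the number of edges leaving a set $S$ of at most $P$ vertices is at least
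$$(7-\lambda_2)\,|S|\Big(1-\frac{|S|}{2P}\Big)\geq|S|.$$

Suppose first that $V=\R$. Regard $(v,w)$ as a function $\psi$ on the $2P$ vertices, and let $q$ be a median of $\psi$. The sets $\{\psi>t\}$ for $t>q$, and $\{\psi<t\}$ for $t<q$, have at most $P$ elements. Applying the last inequality to them and integrating over $t$, we get
$$\sum_j|v_j-q|+\sum_j|w_j-q|\leq\sum_{l,j}|v_j-w_{\sigma_l(j)}|.$$
Since $P|\bar w-q|\leq\sum_j|w_j-q|$, this implies (\ref{eq:poincare}). For a general $V$ of $L^1$-type, apply the scalar case to the numbers $\xi(v_j),\xi(w_j)$ and integrate over $\xi$.
\end{proof}

\section{Deducing the main theorems.}\label{sec:proofs}

\subsection{Thick fibers.}
\begin{proof}[Proof of Theorem~\ref{thm:fiber}]
Write $\delta:=pb(F)$. Let $r>0$, and assume that no thick fiber of radius $r$ is superheavy. We will show that
\begin{equation}\label{eq:main}
\tau r\leq21n\kappa+\frac{113}{4}\tau^2\delta\qquad\text{for all }\tau>0.
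\end{equation}

Fix $0<\varepsilon<r$. Convolve the functions $|v|_V$ and $\max\{r-\varepsilon/2-|v|_V,0\}$ with an even mollifier supported in $\{|v|_V\leq\varepsilon/4\}$. This produces smooth non-negative 1-Lipschitz functions $g$ and $h$ on $V$, such that $h$ has compact support in $\{|v|_V<r\}$ and
$$g(v)\geq|v|_V,\qquad g(0)\leq\varepsilon,\qquad h(v)\geq r-\varepsilon-|v|_V.$$
Take $P$ and $\sigma_1,\dots,\sigma_7$ as in Lemma~\ref{lem:expander}, and consider the following eight Hamiltonians on $W$:
$$K_0:=\sum_{j=1}^Ph\big(F(x_j)-\mu(y)\big),\qquad K_l:=\sum_{j=1}^Pg\big(F(x_j)-F(y_{\sigma_l(j)})\big),\quad1\leq l\leq7.$$
They satisfy three estimates.
\begin{itemize}
\item Their sum is large everywhere. By (\ref{eq:poincare}), applied to $v_j=F(x_j)$ and $w_j=F(y_j)$, we have $K_1+\cdots+K_7\geq\sum_j|F(x_j)-\mu(y)|_V$. Hence
$$K_0+K_1+\cdots+K_7\geq P(r-\varepsilon).$$
\item For $1\leq l\leq7$, Corollary~\ref{cor:matching} gives
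$$c(\tau K_l;E)\leq P(\tau\varepsilon+3n\kappa).$$
\item Each of the eight Hamiltonians is 1-Lipschitz in each of the $2P$ variables $F(x_j)$ and $F(y_k)$. For $K_0$ and the variable $F(y_k)$, this holds because each of the $P$ summands is $(1/P)$-Lipschitz. By Lemma~\ref{lem:brackets},
$$\|\{K_l,K_{l'}\}\|\leq2P\delta\qquad\text{for }0\leq l<l'\leq7.$$
\end{itemize}
Apply Lemma~\ref{lem:sum} with the class $\Theta$ for $\tau K_0$ and the class $E$ for each of $\tau K_1,\dots,\tau K_7$. The product of these classes is $E$, and there are $28$ pairs $l<l'$. Using normalization and stability for the first inequality, we obtain
\begin{align*}
2Pn\kappa+\tau P(r-\varepsilon)&\leq c\Big(\tau\sum_{l=0}^7K_l;E\Big)\\
&\leq c(\tau K_0;\Theta)+7P(\tau\varepsilon+3n\kappa)+28P\tau^2\delta.
\end{align*}
Divide by $P$ and let $P\rightarrow\infty$. By Proposition~\ref{pro:center},
$$2n\kappa+\tau(r-\varepsilon)\leq2n\kappa+\frac{\tau^2\delta}4+7\tau\varepsilon+21n\kappa+28\tau^2\delta.$$
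Letting $\varepsilon\rightarrow0$ proves (\ref{eq:main}).

If $\delta>0$, substitute $\tau=\sqrt{n\kappa/\delta}$ into (\ref{eq:main}). This gives $r\leq\frac{197}{4}\sqrt{n\kappa\delta}<50\sqrt{n\kappa\delta}$. Therefore some thick fiber of radius $50\sqrt{n\kappa\delta}$ is superheavy.

If $\delta=0$, then (\ref{eq:main}) fails for large $\tau$, so there are superheavy thick fibers of every positive radius. Let $p$ be a limit point of their centers as the radius tends to zero. Every thick fiber of positive radius around $p$ contains a superheavy set, and so is superheavy. As the radius decreases to zero, the maximum of a continuous function over these sets tends to its maximum over $F^{-1}(p)$. Hence $F^{-1}(p)$ is superheavy.
\end{proof}

\subsection{Covers.}
\begin{proof}[Proof of Theorem~\ref{thm:covers}]
Apply Theorem~\ref{thm:fiber} to the map $f:M\rightarrow\R^N$, with the $\ell^1$ norm on the target. We obtain a superheavy thick fiber $X$ of radius $r$, and the first assertion is the triangle inequality.

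Fix $x_0\in X$ and set $p_i:=f_i(x_0)$. For $x\in X$, both $(p_i)$ and $(f_i(x))$ are probability vectors, and $f_i(x)=0$ when $x\notin U_i$. Therefore
\begin{equation}\label{eq:majority}
\sum_{i\,:\,x\notin U_i}p_i\leq\sum_i\max\{p_i-f_i(x),0\}=\frac12\sum_i|p_i-f_i(x)|\leq r.
\end{equation}
Integrating over $x$ gives $\sum_ip_i\,m(X\setminus U_i)\leq r$. Hence $m(X\setminus U_i)\leq r$ for some $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stars}]
A displaceable set contains no superheavy set, so it suffices to prove the second assertion. Suppose that some partition of unity $f$ subordinate to $\cU$ has $pb(f)<1/(2500\,n\kappa)$. Then $r<1$ in Theorem~\ref{thm:covers}. Let $X$ and $x_0$ be as in its proof. By (\ref{eq:majority}), every $x\in X$ lies in a set $U_i$ with $f_i(x_0)>0$. Thus $\St(x_0)$ contains the superheavy set $X$, which is a contradiction.
\end{proof}

\section{Sharpness of the results.}\label{sec:examples}
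We first check that the radius in Theorem~\ref{thm:fiber} has the correct order in $n$, $\kappa$ and $pb(F)$.

\begin{exam}\label{exa:sharp}
Let $M$ be the product of $n$ unit spheres, so that $\kappa=2\pi$. Let $F$ be the inclusion of $M$ into the Euclidean space $(\R^3)^n$. The bracket of two linear functions is $\pm\sum_j(\xi_j\times\eta_j)\cdot x_j$, and hence $pb(F)=1$. Given $p=(p_1,\dots,p_n)\in(\R^3)^n$, choose for each $j$ a great circle orthogonal to $p_j$. The product of these circles is superheavy \cite{EP09}, and its distance from $p$ is at least $\sqrt n$. A superheavy thick fiber around $p$ must meet this product. Its radius is therefore at least
$$\sqrt n=\frac1{\sqrt{2\pi}}\sqrt{n\kappa\cdot pb(F)}.$$
\end{exam}

Next, we show that the holes in Theorem~\ref{thm:covers} do occur. In particular, stars cannot be replaced by the sets of the cover in the second assertion of Theorem~\ref{thm:stars}.

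\begin{exam}
Let $M=\C P^n$ with $n\geq2$, and let $L$ be the Clifford torus, which is superheavy \cite{EP09}. For small $\rho>0$, choose $\psi:M\rightarrow[0,1]$ that vanishes within distance $\rho$ of $L$, equals $1$ beyond distance $2\rho$, and satisfies $|d\psi|\leq2/\rho$. Since $L$ has codimension $n$, the mean values of $\psi$ and $|d\psi|$ are $1-O(\rho^n)$ and $O(\rho^{n-1})$. Approximating the Haar measure of the unitary group by a finite set, we find unitary maps $g_1,\dots,g_N$ such that
$$\frac1N\sum_i\psi\circ g_i\geq\frac12\qquad\text{and}\qquad\frac1N\sum_i|d(\psi\circ g_i)|=O(\rho^{n-1})$$
uniformly on $M$. The functions $f_i:=\psi\circ g_i/\sum_j\psi\circ g_j$ form a partition of unity subordinate to the sets $U_i:=M\setminus g_i^{-1}(L)$, and $\sum_i|df_i|=O(\rho^{n-1})$. Thus $pb(\{U_i\})=O(\rho^{2n-2})$ is arbitrarily small. Yet no $U_i$ contains a superheavy set, because its complement is superheavy.
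\end{exam}

Finally, Theorem~\ref{thm:stars} does not extend to all closed symplectic manifolds.

\begin{claim}
There are symplectic four-tori which have covers with displaceable stars and arbitrarily small Poisson bracket invariant.
\end{claim}
\begin{proof}
Let $M$ be any closed symplectic manifold on which all covers with displaceable stars satisfy $pb(\cU)\geq c_M>0$. For each $k$, fix a lattice-periodic partition of unity $\{\phi_\alpha\}$ on $\R^k$, subordinate to a locally finite cover by open sets $O_\alpha$ of Euclidean diameter less than $1$. Set $A_k:=\sup\sum_{\alpha,i}|\partial_i\phi_\alpha|<\infty$.

Let $F:M\rightarrow\R^k$ be smooth, and put $\delta_0:=\max_{i,j}\|\{F_i,F_j\}\|$. Suppose that all thick fibers of radius $R>0$ around points of $F(M)$ are displaceable. Then the non-empty sets $F^{-1}(R\cdot O_\alpha)$ form a finite cover with displaceable stars. The functions $\phi_\alpha(F/R)$ show that $c_M\leq A_k^2\delta_0/R^2$. Consequently, $F$ has a non-displaceable thick fiber of radius $2A_k\sqrt{\delta_0/c_M}$ around a point of $F(M)$; when $\delta_0=0$ this is the fiber theorem of \cite{EP06}. In the terminology of \cite{D}, $M$ has the quantitative thick-fiber property. Dickstein proves there that certain irrational four-tori do not have this property.
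\end{proof}

\end{document}
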